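\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Construction}[Theorem]{Construction}
\newcommand{\B}{{\cal B}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf Optimal $q$-ary codes of weight three and distance three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Families of disjoint designs can be assembled into $q$-ary codes of
constant weight three and distance three. We determine the maximum size
$A_q(n,3,3)$ of such a code for all but finitely many pairs $(n,q)$, without
any divisibility assumption. For $q\geq n-1$ the solution is explicit and has
no exception.
\end{abstract}

\section{Introduction}

Write $I_n=\{0,1,\ldots,n-1\}$. A {\em partial group divisible design}
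$3$-GDD of type $g^n$ has the point set $\Z_g\times I_n$, divided into the
{\em groups} $\Z_g\times\{i\}$, and a set of $3$-subsets called {\em blocks}.
No block has two points in one group, and no two blocks share two points. The
pairs of points from different groups that lie in no block form a graph, the
{\em leave}. We speak of a $3$-GDD when the leave is empty. The point $(x,i)$
has {\em symbol} $x$ and {\em coordinate} $i$. The {\em support} of a block is
the set of its three coordinates. We call a set of blocks {\em separated} if
any two of its blocks with the same support are disjoint.

Let $A_q(n,d,w)$ be the maximum size of a $q$-ary code of length $n$, constant
weight $w$ and Hamming distance at least $d$. Throughout, $n\geq 3$ and
$g=q-1\geq 1$. If the nonzero letters are identified with $\Z_g$, the words of
weight three become blocks. Two words with $a$ common coordinates and $b$
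common points are at distance $6-a-b$. Hence $A_q(n,3,3)$ is the maximum number
of blocks in a separated partial $3$-GDD of type $g^n$. Put
$$
J(n,g)=\left\lfloor\frac{gn}{3}\left\lfloor\frac{g(n-1)}{2}\right\rfloor
\right\rfloor-\eta ,
$$
where $\eta=1$ if $n\equiv 2\pmod 3$, $3\nmid g$ and $g(n-1)$ is even, and
$\eta=0$ otherwise. We call a leave {\em minimal} if $g(n-1)$ is even and the
leave has $0$ or $4$ edges, or if $g(n-1)$ is odd and the leave has at most
$gn/2+2$ edges. The following bounds are standard.

\begin{Lemma}\label{bound}
$A_q(n,3,3)\leq\min\{g\binom n3,J(n,g)\}$. A partial $3$-GDD of type $g^n$ with
a minimal leave has $J(n,g)$ blocks.
\end{Lemma}

\proof A support carries at most $g$ blocks. Let $E=g^2\binom n2$. A leave with
$l$ edges corresponds to $(E-l)/3$ blocks. If $g(n-1)$ is even, then all
degrees of the leave are even and $l\equiv E\equiv\eta\pmod 3$. So
$l\geq 4\eta$, while $J(n,g)=(E-4\eta)/3$. If $g(n-1)$ is odd, then all degrees
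of the leave are odd. So $l\geq gn/2$, while
$J(n,g)=\lfloor(E-gn/2)/3\rfloor$. Both assertions follow. \qed

Our aim is to determine $A_q(n,3,3)$. For weight three, distance four was
completely solved in \cite{cdll,cl} and distance five in \cite{cgzz}, and the
distances two and six are easy. Distance three is the remaining case; see the
recent account in \cite{tz}. Most work on it concerns separated $3$-GDDs, which
are the {\em generalized Steiner triple systems} GS$(2,3,n,g)$ of Etzion
\cite{etzion97}. They can exist only if $n\geq g+2$, $g(n-1)$ is even and
$3\mid gn(n-1)$. Their spectrum is known for $g\leq 13$ and $g=15$ (see
\cite{ge,wls}). Blake-Wilson and Phelps \cite{bp} proved that the conditions
suffice when $g$ is fixed and $n$ is large. That theorem was extended to all
weights in \cite{cgklzz}, and to all strengths by Wang, Li and Shi \cite{wls},
following the approximate result of Liu and Shangguan \cite{ls}. These
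existence theorems fix the alphabet and assume the divisibility conditions.
When the conditions fail, optimal codes have been studied for small $g$
\cite{svanstrom,ylw}. For $n\leq q+1$, MDS codes give optimal codes if $q$ is a
prime power, and Etzion \cite{etzion22} asked how large an arbitrary $q$ has to
be for the bound $g\binom n3$ to be attained.

The use of disjoint designs for $q$-ary codes goes back to Chee and Ling
\cite{cl}. Our method comes from the construction of pairs of disjoint $3$-GDDs
of type $g^tu^1$ by Chang, Chee and Zhou \cite{ccz}, from which we take three
devices. A triple system on the symbols is inflated by disjoint transversal
designs \cite[Construction 2.5]{ccz}. A difference triple is developed in two
opposite orientations \cite[Lemma 3.3]{ccz}. A point is joined to a $1$-factor,
and disjointness is secured by changing the $1$-factor \cite[Lemma 3.1]{ccz}.
In \cite{ccz} the disjoint ingredients go into two different designs. Here we
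put up to about $n/6$ of them into a single design, and their disjointness
makes that design separated.

We need some further notions. A {\em transversal design} TD$(3,w)$ is a $3$-GDD
of type $w^3$, that is, a triangle decomposition of $K_{w,w,w}$. Designs are
{\em disjoint} if they share no block. We regard an {\em idempotent}
transversal design ITD$(3,n)$, with its idempotent blocks removed, as a set of
ordered triples of distinct elements of an $n$-set such that any two positions
contain each ordered pair of distinct elements exactly once. Its {\em supports}
are the underlying sets of these triples, and it is {\em pure} if they are all
different. A set of $3$-subsets of an $n$-set has {\em codegree} at most $C$ if
no pair lies in more than $C$ of them. It is a {\em simple} TS$(n,\lambda)$ if
every pair lies in exactly $\lambda$ of them. A multigraph is {\em divisible}
if its degrees are even and its number of edges is a multiple of three.

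We shall prove that the bound of Lemma \ref{bound} is almost always the true
value.

\begin{Theorem}\label{main}{\rm (Main Theorem)}
There is an absolute constant $n_0$ such that
$$
A_q(n,3,3)=\min\left\{(q-1)\binom n3,\ J(n,q-1)\right\}
$$
for all $q\geq 2$ and $n\geq 3$ that satisfy at least one of the following:
\begin{enumerate}
\item[{\rm (1)}] $n\leq q+1$;
\item[{\rm (2)}] $n\geq n_0$.
\end{enumerate}
\end{Theorem}

Only finitely many pairs $(n,q)$ satisfy neither condition. We do not settle
these pairs, and we have not computed $n_0$, which depends on a theorem of
Keevash. Some restriction is necessary, because there is no GS$(2,3,6,2)$
\cite{etzion97}.

\section{Recursive constructions}

This section gives three ways to produce separated sets of blocks.

For a graph $R$ on $\Z_g$ and a graph $\Gamma$ on $I_n$, let $R\times\Gamma$
consist of the pairs $\{(x,i),(y,j)\}$ with $xy\in R$ and $ij\in\Gamma$. A pair
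$\{(x,i),(x,j)\}$ is a {\em level edge}, at level $x$. Every pair of points
from different groups is either a level edge or an edge of $K_g\times K_n$.

A {\em class} on a set $X$ is a set of ordered triples in which each element of
$X$ occurs exactly once in each position. If $P$ is a class on $\Z_g$ and
$T=(i,j,k)$ is an ordered triple of distinct coordinates, then
$$
P*T=\{\{(x,i),(y,j),(z,k)\}:(x,y,z)\in P\}
$$
consists of $g$ disjoint blocks with the same support. A {\em triangle class}
is a class whose triples are edge-disjoint triangles. These triangles form a
$6$-regular graph.

\begin{Construction}\label{inf1}{\rm (Inflation Construction I)}
Let the triangle classes $P_1,\ldots,P_L$ together decompose a graph $K$ on
$\Z_g$. Let $Q_1,\ldots,Q_L$ be pure ITD$(3,n)$s on $I_n$, no two having a
common support. Then the sets $P_l*T$, where $1\leq l\leq L$ and $T\in Q_l$,
form a separated triangle decomposition of $K\times K_n$.
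\end{Construction}

\proof Consider an edge $\{(x,i),(y,j)\}$ of $K\times K_n$. The symbols $x,y$
occupy two positions of a unique triple of a unique $P_l$. Exactly one
$T\in Q_l$ has $i,j$ in these positions. Each support carries only one set
$P_l*T$, so the blocks are separated. \qed

A {\em resolution} of a $d$-regular graph $R$ is a list of $d$ classes on its
vertex set such that, in any two positions, their triples contain each ordered
pair of adjacent vertices exactly once.

\begin{Construction}\label{inf2}{\rm (Inflation Construction II)}
Let $P_1,\ldots,P_d$ be a resolution of a graph $R$ on $\Z_g$. Let
$Q_1,\ldots,Q_d$ be pairwise disjoint TD$(3,w)$s on the same three sets of
coordinates, with their blocks ordered according to these sets. Then the sets
$P_l*T$, where $1\leq l\leq d$ and $T\in Q_l$, form a separated triangle
decomposition of $R\times K_{w,w,w}$.
\end{Construction}

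\proof For an edge $\{(x,i),(y,j)\}$, the coordinates $i,j$ determine two
positions. A unique triple of a unique $P_l$ has $x,y$ in these positions, and
a unique $T\in Q_l$ contains $i,j$. The disjointness of the $Q_l$ gives
separation. \qed

For distinct coordinates $u,v$ and a permutation $\pi$ of $\Z_g$, define the
{\em bundle}
$$
[u,v;\pi]=\{\{(x,u),(\pi(x),v)\}:x\in\Z_g\}.
$$
The translation $x\mapsto x+s$ is denoted simply by $s$, and $[u,v;0]$ is the
{\em level bundle} on $uv$. The first two positions of a resolution of $R$
define $d$ permutations, which we call its {\em permutations}. Their bundles
partition the edges of $R\times\{uv\}$.

\begin{Construction}\label{star}{\rm (One-factor Construction)}
Let $F$ be a $1$-factor on a set $W$ of coordinates, let $u\notin W$, let $\pi$
be a permutation of $\Z_g$, and let $A\subseteq\Z_g$. Then
$$
S(u,\pi,F,A)=\{\{(\pi^{-1}(y),u),(y,v),(y,v')\}:vv'\in F,\ y\in A\}
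$$
is separated. It covers once each edge of the bundles $[u,v;\pi]$, $v\in W$,
whose symbol at $v$ is in $A$. It also covers once each level edge over $F$ at
the levels in $A$, and it covers nothing else.
\end{Construction}

\proof Each $v\in W$ lies in one pair of $F$, and different values of $y$ give
disjoint blocks. \qed

\section{Direct constructions and preliminary results}

We first build the small ingredients, and then obtain the families of disjoint
designs required in Section 2.

\begin{Lemma}\label{small}
There is a triangle class on $p$ points for $p=7,8$. There is a pure ITD$(3,p)$
for $p=8,9,11$.
\end{Lemma}

\proof For the first assertion take the triples $(x,x+1,x+3)$, $x\in\Z_p$.

For the second, work in the field of order $p$. Take $\alpha\neq 0,1$ if $p=8$,
take $\alpha$ outside the prime field if $p=9$, and take $\alpha=3$ if $p=11$.
Then $\alpha\notin\{0,1,-1,2\}$, $2\alpha\neq1$ and $\alpha^2-\alpha+1\neq0$.
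The triples $(a,b,c)$ with $a\neq b$ and $(c-a)/(b-a)=\alpha$ form an
ITD$(3,p)$. Reordering a triple changes this ratio to one of $1/\alpha$,
$1-\alpha$, $1/(1-\alpha)$, $\alpha/(\alpha-1)$ and $(\alpha-1)/\alpha$. None
of these equals $\alpha$, so the design is pure. \qed

\begin{Lemma}\label{R}
For every $g\geq 600$ there are an integer $h\leq 42$ with
$h\equiv g\pmod 6$ and an $(h-1)$-regular graph $R$ on $\Z_g$ such that $R$ has
a resolution whose permutations include the translations $1$, $2$ and $5$.
\end{Lemma}

\proof Let $(\alpha,\beta)$ run through $\pm(2,2)$, $\pm(1,-3)$, $\pm(3,-4)$
and $\pm(4,-1)$. Each of $\alpha$, $\beta$ and $\alpha+\beta$ runs once through
$\pm1,\pm2,\pm3,\pm4$. For $m\in\{1,5,7,9\}$, the eight classes
$$
\{(x,x+m\alpha,x+m\alpha+m\beta):x\in\Z_g\}
$$
therefore resolve the graph $R_m$ with differences $m,2m,3m,4m$. These four
graphs are edge-disjoint. The union of the first two, three or four of them has
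degree $16$, $24$ or $32$, and it has a resolution that includes the required
translations. This gives $h=17,25,33$ and settles odd $g$.

For even $g$ we add a graph of degree nine. For $t=4,10$ there are two
orthogonal Latin squares of order $t$ \cite{bsp}, and hence a TD$(3,t)$ whose
blocks split into $t$ parallel classes. Relabel the points so that one parallel
class is idempotent. The others then form a resolution of $K_t$. From each
class $P$ in the resolution of $K_4$ and each $c\in\Z_3$, form
$$
\{((x,a),(y,a+c),(z,a+2c)):(x,y,z)\in P,\ a\in\Z_3\}.
$$
These nine classes resolve $K_{3,3,3,3}$. Since $g$ is a sum of tens and
twelves, a disjoint union of copies of $K_{10}$ and $K_{3,3,3,3}$ gives a
$9$-regular graph on $g$ vertices with a resolution.

By the theorem of Sauer and Spencer \cite{ss}, two graphs on $g$ vertices with
maximum degrees $\Delta_1,\Delta_2$ can be placed edge-disjointly whenever
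$2\Delta_1\Delta_2<g$. So our $9$-regular graph can be added to each of the
three unions above. This gives $h=26,34,42$ and settles even $g$. \qed

Next we state the decomposition theorem that we use. Let $H$ and $G$ be
$r$-uniform hypergraphs whose vertex sets are partitioned as $(V_1,\ldots,V_t)$
and $(V'_1,\ldots,V'_t)$. The {\em index} of a set of vertices is the vector of
the sizes of its intersections with the parts. Let ${\cal I}$ be the set of
indices of the edges of $H$, and suppose that all edges of $G$ have their index
in ${\cal I}$. The {\em degree vector} of a set $e$ lists, for each member of
${\cal I}$, the number of edges with that index which contain $e$. We say that
$G$ is {\em $H$-divisible} if the degree vector of every $e\subseteq V(G)$ is
an integer combination of degree vectors in $H$ of sets with the same index as
$e$. We say that $G$ is {\em $C$-complete} if every $(r-1)$-set lies in at most
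$C$ non-edges with index in ${\cal I}$.

\begin{Lemma}\label{keevash}{\rm (\cite{k2}, \cite[Theorem 3.2]{kcol})}
Fix $H$ with its partition, and fix $C$. Let $v$ be sufficiently large. If $G$
is $H$-divisible and $C$-complete, and $v/10\leq|V_i'|\leq v$ for all $i$, then
$G$ decomposes into copies of $H$ in which each $V_i$ is mapped into $V'_i$.
\end{Lemma}

The theorem in \cite{kcol} applies to all sufficiently dense and typical $G$.
If $G$ is $C$-complete, then its densities are $1-O(1/v)$ on ${\cal I}$ and
zero elsewhere. The common neighbourhood of boundedly many $(r-1)$-sets in a
given part misses only $O(1)$ vertices when all the relevant indices are in
${\cal I}$, and is empty otherwise. So the hypotheses of that theorem hold.

The use of extra vertices to name the members of a family, in the next proof,
also follows \cite{k2,kcol}.

\begin{Lemma}\label{family}
Fix $C$. Let $v$ be sufficiently large and let $6L\geq v-C$.
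\begin{enumerate}
\item[{\rm (1)}] Every $6L$-regular graph on $v$ vertices decomposes into $L$
triangle classes.
\item[{\rm (2)}] Every simple TS$(v,6L)$ can be partitioned into the support
sets of $L$ pure ITD$(3,v)$s.
\end{enumerate}
\end{Lemma}

\proof For (1) let $r=2$ and $p\in\{7,8\}$, and let $F_p$ be the graph of the
triangle class in Lemma \ref{small}. For (2) let $r=3$ and $p\in\{8,9,11\}$,
and let $F_p$ be the support set of the pure ITD$(3,p)$ in that lemma. In both
cases every $(r-1)$-subset of $V(F_p)$ lies in six edges of $F_p$. Form $H_p$
from $F_p$ by adding a vertex $y_p$ and the edges $e\cup\{y_p\}$ for all
$(r-1)$-subsets $e$ of $V(F_p)$. Let $H$ be the disjoint union of the $H_p$,
with the vertices $y_p$ as its second part.

Let the given graph or triple system have vertex set $V$. Form $G$ from it by
adding a second part $Y$ of size $L$ and all edges $e\cup\{y\}$, where $e$ is an
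$(r-1)$-subset of $V$ and $y\in Y$. Then $G$ is $C$-complete, with
${\cal I}=\{(r,0),(r-1,1)\}$.

For $0\leq j\leq r-1$ put $z_j=(6/(r-j),1)$ and
$b_{p,j}=\binom{p-j}{r-1-j}$. A $j$-subset $e$ of $V(F_p)$ has degree vector
$b_{p,j}z_j$ in $H_p$, and $e\cup\{y_p\}$ has degree vector $(0,b_{p,j})$. For
each $j$ the numbers $b_{p,j}$ have greatest common divisor one, because
$$
\gcd(7,8)=\gcd(28,36,55)=\gcd(7,8,10)=1
$$
and $b_{p,r-1}=1$. In $G$, a $j$-subset of $V$ has degree vector
$L\binom{v-j}{r-1-j}z_j$, and a set that meets $Y$ has a degree vector with
first entry zero. The condition for $r$-sets is automatic, and larger sets, as
well as sets with two vertices in $Y$, have zero degree vector. Thus the
divisibility condition holds for every nonempty set.

The empty set has degree vector $Bz_0$ in $H$, where $B=\sum_p b_{p,0}$. Choose
integers $0\leq m_p<B$ with
$\sum_p m_pb_{p,0}\equiv L\binom{v}{r-1}\pmod B$. Delete from $G$ the edges of
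$m_p$ copies of $H_p$ for each $p$, all vertex-disjoint. These copies can be
chosen greedily. The condition for the empty set now holds, and the other
conditions are preserved. Lemma \ref{keevash} applies to the remainder.

So $G$ decomposes into copies of the $H_p$. For each $y\in Y$, the vertex sets
of the copies of the $F_p$ attached to $y$ contain every $(r-1)$-subset of $V$
exactly once. The union of their triangle classes, or of their pure ITDs, is
therefore a triangle class, or a pure ITD, on $V$. \qed

The following is a weak form of the avoidance theorems for Latin squares in
\cite{aco,haggkvist}. We include a short proof.

\begin{Lemma}\label{avoid}
Fix $C$. Let $a$ be sufficiently large and let $w\in\{29^a,31^a\}$. For every
set $\Phi$ of triangles of $K_{w,w,w}$ with codegree at most $C$, there is a
TD$(3,w)$ on this graph with no block in $\Phi$.
\end{Lemma}

\proof Write $w=bm$ with $b\in\{29,31\}$. Partition each of the three parts
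independently and uniformly at random into $m$ cells of size $b$. A {\em box}
is a union of three cells, one from each part.

Three triangles span at most $27$ triangles. So a box with more than $27$
members of $\Phi$ contains a sequence of four members, each having a point that
is not in the earlier ones. The number of such sequences in $\Phi$ that cover
exactly $s$ points is $O(w^{s-4})$, since one new point of each member can be
chosen last, in at most $C$ ways. A given $s$-set lies in a given box with
probability at most $m^{-s}$. There are $m^3$ boxes and $s\leq12$, so the
expected number of sequences that lie in a box is $O(1/m)$. Hence we can choose
the cells so that every box contains at most $27$ members of $\Phi$.

Take a TD$(3,m)$ on the cells. On each of its $m^2$ boxes, the equations
$x+y+z=c$ over $\Z_b$ give $b>27$ disjoint TD$(3,b)$s, and one of them avoids
$\Phi$. The union of the chosen designs is the required TD$(3,w)$. \qed

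\begin{Lemma}\label{tripartite}
Fix $C$ and $a$ with $29^a>C$. Let $\Gamma$ be a divisible graph on
sufficiently many vertices whose complement has maximum degree at most $C$.
Then $\Gamma$ decomposes into graphs $K_{w,w,w}$ with $w\in\{29^a,31^a\}$. If
the vertices are partitioned into independent sets, we may also require that
each of these graphs meets each independent set at most once.
\end{Lemma}

\proof Let $w_1=29^{2a}$ and $w_2=31^{2a}$, and let $H$ be the disjoint union of
$K_{w_1,w_1,w_1}$ and $K_{w_2,w_2,w_2}$. Its degrees have greatest common
divisor two, and it has $3(w_1^2+w_2^2)$ edges. Since $w_1$ and $w_2$ are
coprime, $\Gamma$ becomes $H$-divisible after we delete the edges of fewer than
$w_1^2+w_2^2$ vertex-disjoint copies of $K_{w_1,w_1,w_1}$. By Lemma
\ref{keevash} with $t=1$, the graph $\Gamma$ decomposes into graphs
$K_{w^2,w^2,w^2}$ with $w\in\{29^a,31^a\}$.

Consider one of these graphs. An independent set of $\Gamma$ meets at most one
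of its parts and has at most $C+1\leq w$ vertices. List each part so that the
vertices of each given independent set are consecutive, and deal the list
cyclically into $w$ cells. A TD$(3,w)$ on the cells splits the graph into
copies of $K_{w,w,w}$ with the required property. \qed

\begin{Lemma}\label{multi}
Fix $C$ and $\lambda\geq1$, and let $n$ be sufficiently large. Let $G$ be a
divisible multigraph on $I_n$ with multiplicities at most $C$, in which every
vertex lies in at most $C$ pairs whose multiplicity is not $\lambda$. Let
$\Phi$ be a set of triples of codegree at most $C$. Then $G$ decomposes into
distinct triangles, none of them in $\Phi$.
\end{Lemma}

\proof If $\lambda=1$ and $G$ is simple, combine Lemmas \ref{tripartite} and
\ref{avoid}.

Next let $\lambda=1$ and let $G$ be arbitrary. As long as some pair $xy$ has
multiplicity at least two, remove a triangle $\{x,y,z\}$. Choose $z$ so that
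$xz$ and $yz$ currently have multiplicity one, the triangle is neither in
$\Phi$ nor already removed, and $z$ has served as the third vertex fewer than
$C^2$ times. There are at most $C^2n/2$ steps, so the last condition excludes
at most $n/2$ vertices. Each vertex lies in at most $2C^2$ removed triangles,
so the other conditions exclude only boundedly many vertices. Thus $z$ can
always be found. Add the removed triangles to $\Phi$ and apply the simple case
with a larger constant.

Finally let $\lambda\geq2$, and consider the simple graph underlying $G$. By
Dirac's theorem \cite{dirac}, a graph on $v\geq3$ vertices with minimum degree
at least $v/2$ has a Hamilton cycle. Pair the vertices of odd degree
consecutively along such a cycle, and delete the paths between paired vertices.
Then delete a $4$-cycle or a $5$-cycle if necessary, to obtain a divisible
graph $G_1$. Its complement has maximum degree at most $C+4$. Decompose $G_1$
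by the simple case and add its triangles to $\Phi$. Now $G-G_1$ satisfies the
hypotheses with $\lambda-1$ and a larger constant, and induction on $\lambda$
finishes the proof. \qed

\section{The case $n\leq q+1$}

In this range one formula works for all parameters.

\begin{Lemma}\label{short}
If $g\geq n-2$, then $A_q(n,3,3)=g\binom n3$.
\end{Lemma}

\proof For $0\leq i<j<k\leq n-1$, take the $g$ disjoint blocks
$$
\{(x,i),\ (x+k-j-1,j),\ (x+n-2+i-j,k)\},\qquad x\in\Z_g .
$$
They cover the three bundles
$$
[i,j;k-j-1],\qquad [j,k;n-1+i-k],\qquad [i,k;n-2+i-j].
$$
Fix coordinates $u<v$, and consider the bundle $[u,v;s]$ covered by the support
$\{u,v,z\}$.
\begin{itemize}
\item For $z>v$, the value $s=z-v-1$ runs from $0$ to $n-2-v$.
\item For $z<u$, the value $s=n-1+z-v$ runs from $n-1-v$ to $n-2+u-v$.
\item For $u<z<v$, the value $s=n-2+u-z$ runs through the integers from
$n-1+u-v$ to $n-3$.
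\end{itemize}
So $s$ takes each of the values $0,1,\ldots,n-3$ once. These values are
distinct modulo $g$, and no pair of points is covered twice. We have a
separated partial $3$-GDD with $g\binom n3$ blocks, which is optimal by Lemma
\ref{bound}. \qed

\section{The case of bounded $q$}

When $g$ is fixed, there is room to give every block its own support.

\begin{Lemma}\label{bounded}
For every $g$ and all sufficiently large $n$, there is a separated partial
$3$-GDD of type $g^n$ with a minimal leave.
\end{Lemma}

\proof We first choose the leave $\Lambda$, using level edges only. If $g(n-1)$
is even, let $\Lambda$ be empty when $\eta=0$ and a $4$-cycle when $\eta=1$. If
$g(n-1)$ is odd, then $n$ is even. In this case let $\Lambda$ be a spanning
disjoint union of single edges and $\varepsilon$ copies of $K_{1,3}$, where
$\varepsilon\in\{0,1,2\}$ is congruent to $g^2\binom n2-gn/2$ modulo $3$. It
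has $gn/2+\varepsilon$ edges.

The other pairs of points from different groups form a divisible graph whose
complement has maximum degree at most $g+2$. Take $a$ large enough for Lemma
\ref{avoid} with $C=g^2$, and with $29^a>g+2$. By Lemma \ref{tripartite}, the
graph decomposes into graphs $K_{w,w,w}$, each meeting every group at most
once.

Place a TD$(3,w)$ on each of these graphs in turn, forbidding the triangles
whose supports have already been used. Two coordinates lie in at most $g^2$
used supports, so the forbidden triangles have codegree at most $g^2$, and
Lemma \ref{avoid} applies. All blocks obtained have different supports. \qed

\section{Further constructions}

For large $g$, nearly all our blocks will come in sets of $g$ that cover three
whole bundles. Such sets alone would leave whole bundles uncovered, which is
too much when the divisibility conditions fail. The next lemma corrects this on
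a bounded set of coordinates. Its property (4) is essential: when $n=g+3$, a
pair of coordinates has $g$ bundles and lies in only $g+1$ triples.

\begin{Lemma}\label{patch}
Let $g\geq 600$ and $j\in\{0,1,2\}$, and let $\varepsilon\in\{0,1,2\}$ be
congruent to $jg$ modulo $3$. There are disjoint sets $U_0,W_0$ of coordinates
with $|U_0|\leq100$ and $|W_0|\leq200$, a set $\B$ of disjoint bundles on
$U_0\cup W_0$, and a separated set of blocks, with the following properties.
\begin{enumerate}
\item[{\rm (1)}] Every bundle of $\B$ that is not a level bundle has the form
$[u,v;s]$ with $u\in U_0$, $v\in W_0$ and $s\in\{1,2,5\}$. For given $u$ and
$s$, the number of such bundles is even.
\item[{\rm (2)}] $|\B|\equiv j\pmod3$, and every coordinate lies in an even
number of bundles of $\B$.
\item[{\rm (3)}] The blocks decompose the union of $\B$, apart from
$\varepsilon$ cycles of length four, each lying in a single level.
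\item[{\rm (4)}] A pair of coordinates with $\mu\geq1$ bundles in $\B$ lies in
$\mu$ or $\mu+1$ supports. The other pairs lie in none.
\item[{\rm (5)}] The cycles in {\rm (3)} lie over vertex-disjoint $4$-cycles of
coordinates. Each side of these cycles lies in just one support, and their
diagonals have no bundle in $\B$.
\end{enumerate}
\end{Lemma}

\proof We build $\B$ and the blocks together. A {\em gap} is a pair $(C,B)$,
where $C$ is a $4$-cycle of coordinates whose level bundles belong to $\B$, and
$B$ is the nonempty set of levels at which these bundles are still uncovered.

Write $g=3k+\rho$ with $0\leq\rho\leq2$, and put $Q=\{0,3,\ldots,3k-3\}$.
Partition $\Z_g$ into
$$
B_0=Q,\qquad B_1=Q+1,\qquad B_2=Q+2,\qquad B_3,\qquad B_4.
$$
Here $B_3=\{3k\}$ if $\rho\geq1$ and $B_4=\{3k+1\}$ if $\rho=2$, and these sets
are empty otherwise. Put $(s_1,s_2,s_3,s_4)=(0,2,1,5)$. The sets $B_i-s_i$,
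$1\leq i\leq4$, are contained in $Q+1$, $Q$, $\{3k-1\}$ and $\{3k-4\}$
respectively. So they are pairwise disjoint.

{\em Step 1.} Make $j$ vertex-disjoint copies of the following configuration.
Take two coordinates in $U_0$, called centres, and sixteen coordinates in
$W_0$, identified with $\Z_2^4$. For each centre $u$ and each $0\leq i\leq4$,
choose a nonzero vector $a(u,i)$, so that the ten vectors are distinct. Let
$F(u,i)$ be the $1$-factor with pairs $\{v,v+a(u,i)\}$. Put into $\B$ the $128$
bundles $[u,v;s_i]$ and the $80$ level bundles on the ten $1$-factors. For each
centre $u$ and each $1\leq i\leq4$, take the blocks
$$
S(u,s_i,F(u,i),\Z_g\setminus B_i)\ \cup\ S(u,s_i,F(u,0),B_i).
$$
They cover every bundle $[u,v;s_i]$ exactly once. They are separated, because
the sets $B_i$ are pairwise disjoint and so are the sets $B_i-s_i$. Each pair
$uv$ has four bundles and lies in five supports. Each pair in one of the ten
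$1$-factors has one bundle and lies in one support.

For $0\leq i\leq4$, the level bundles on $F(u,i)$ are uncovered exactly at the
levels in $B_i$. The two $1$-factors with the same $i$ form four $4$-cycles. So
the $j$ copies have altogether $4j$ gaps for each nonempty $B_i$.

{\em Step 2.} We describe how to move a gap $(C,B)$, where
$C=(v_1,v_2,v_3,v_4)$. Let $C'=(e_1,e_2,e_3,e_4)$ be a $4$-cycle on other
coordinates, and let $t\in\{0,1,2\}$. Subscripts are read modulo $4$. Add to
$\B$ the eight bundles $[e_m,v_m;t]$ and $[e_m,v_{m+1};t]$, and the four level
bundles of $C'$. For each $m$ take the blocks
\begin{align*}
&\{(y-t,e_m),(y,v_m),(y,v_{m+1})\}, &&y\in B,\\
&\{(y-t,e_{m-1}),(y-t,e_m),(y,v_m)\}, &&y\notin B.
\end{align*}
They cover the eight bundles exactly once, and they replace the gap $(C,B)$ by
the gap $(C',B-t)$. Each of the eight pairs between $C$ and $C'$ lies in two of
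the new supports. Each side of $C$ or of $C'$ lies in one.

Move every gap of Step 1, with $t=0$, to its own four new coordinates in $W_0$.
The gaps now have vertex-disjoint cycles.

{\em Step 3.} Form $4j$ triples of gaps, each consisting of one gap for each of
$B_0$, $B_1$ and $B_2$. The other $4j\rho$ gaps have a single level. Arrange
them in triples too, leaving $\varepsilon$ of them over. This is possible
because $4j\rho\equiv jg\pmod3$.

For each triple take a graph $K_{2,2,2}$ on six new coordinates in $U_0$. Its
edges split into three $4$-cycles. Move the three gaps to these cycles,
choosing the values of $t$ so that all three sets of levels become $Q$, or all
become $\{3k\}$. At each level of the common set, cover $K_{2,2,2}$ by the same
four triangles. This closes the three gaps.

We have used at most $4+6\cdot13=82$ coordinates in $U_0$ and at most
$32+4\cdot40=192$ in $W_0$. Different operations use different supports, so the
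blocks are separated. Each copy in Step 1 contributes $208\equiv1\pmod3$
bundles, and each move contributes $12$. Both contribute an even number at each
coordinate, which gives (2). The bundles in (1) come in sets of sixteen from
Step 1 and in pairs from the moves of Step 3. Apart from the pairs $uv$ of Step
1, every pair that has a bundle has exactly one, and lies in one or two
supports. This gives (4). The $\varepsilon$ remaining gaps give (3) and (5).
\qed

\section{The case of large $q$}

We first treat the level edges together with the graph $R\times K_n$, keeping
close control of the supports. In this section all bounds are absolute
constants.

\begin{Lemma}\label{sparse}
There is an absolute constant $n_1$ with the following property. Let
$g\geq600$ and $n\geq n_1$, and let $h$ and $R$ be as in Lemma \ref{R}. The
level edges and $R\times K_n$ together can be decomposed into a separated set
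of blocks and a minimal leave. Moreover, each pair of coordinates lies in
$h-1$, $h$ or $h+1$ supports, and the pairs for which this number is not $h$
form a graph of maximum degree at most $300$.
\end{Lemma}

\proof Let $\delta=1$ if $g(n-1)$ is odd, in which case $n$ is even, and let
$\delta=0$ otherwise. Choose $j\in\{0,1,2\}$ with
$$
j\equiv h\binom n2-\frac{\delta n}{2}\pmod 3 .
$$
Start with the bundles $\B$ and the blocks of Lemma \ref{patch}. Put $D=10^4$.

{\em Step 1.} Choose disjoint sets $U\supseteq U_0$ and $W\supseteq W_0$ of
coordinates with $|U|=100$ and $|W|\in\{D,D+2,D+4\}$. For each $u\in U$ take
the star with centre $u$ and leaf set $W$. If $n$ is even, also partition $I_n$
into $m\geq3$ parts $N_1,\ldots,N_m$ of even sizes between $2D$ and $4D$, with
$U\cup W\subseteq N_1$. For each $l$ add a star with leaf set $N_l$ and centre
in $N_{l+1}$, where $N_{m+1}=N_1$.

These stars are edge-disjoint. Their union $\Gamma_1$ has bounded maximum
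degree, and all its degrees have the parity of $n-1$. It has $100|W|$ edges if
$n$ is odd, and $100|W|+n$ edges if $n$ is even. So we can choose $|W|$ to make
$K_n-\Gamma_1$ divisible.

{\em Step 2.} Consider a star, with centre $u$, and one of the $h-1$
permutations $\pi$ of the resolution of $R$. Let $W'$ be the set of leaves $v$
of this star for which $[u,v;\pi]\notin\B$. By Lemma \ref{patch}(1), $|W'|$ is
even, and $|W'|\geq D-200$. Choose a $1$-factor $F$ on $W'$ and add the blocks
$S(u,\pi,F,\Z_g)$.

Do this in turn for all stars and all $\pi$. Require that $F$ has no pair
inside $U_0\cup W_0$ and no pair of an earlier $1$-factor. A coordinate is a
leaf of at most $101$ stars, so it lies in at most $300+101\cdot41=4441$
excluded pairs. Hence $F$ exists by Dirac's theorem.

The new supports are distinct. Indeed, the $1$-factors are edge-disjoint, and a
support that arose from two different centres would give an edge common to two
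stars. None of the new supports lies inside $U_0\cup W_0$. All bundles of
$R\times\Gamma_1$ outside $\B$ are now covered, as are the level bundles on the
chosen $1$-factors.

{\em Step 3.} If $\delta=0$, put $M=\emptyset$. If $\delta=1$, choose one
diagonal of each of the $\varepsilon$ cycles in Lemma \ref{patch}(5). By
Dirac's theorem these diagonals extend to a $1$-factor $M$ on $I_n$, whose
other pairs are neither inside $U_0\cup W_0$ nor in a $1$-factor of Step 2. For
each of the $\varepsilon$ cycles add one block, at the level of that cycle,
formed by the chosen diagonal and two consecutive sides. Its support is new.
The other level edges over $M$ will remain in the leave.

{\em Step 4.} The supports used so far have bounded codegree. Decompose
$K_n-\Gamma_1$ into graphs $K_{w,w,w}$ by Lemma \ref{tripartite}, with $a$ a
sufficiently large constant. On each of them apply Lemma \ref{avoid} $h-1$
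times, to obtain pairwise disjoint TD$(3,w)$s that avoid all earlier supports.
Construction \ref{inf2} now covers $R\times(K_n-\Gamma_1)$.

{\em Step 5.} Let $\Gamma_0$ consist of the pairs that are not in $M$, are not
in a $1$-factor of Step 2, and whose level bundle is not in $\B$. Its
complement has bounded maximum degree. We claim that $\Gamma_0$ is divisible.
The graph that we are decomposing has $h$ bundles on each pair of coordinates.
Each support in Steps 2 and 4 accounts for three bundles, two at each of its
coordinates. By Lemma \ref{patch}(2), every degree of $\Gamma_0$ is therefore
congruent modulo $2$ to $h(n-1)-\delta$, which is even. Also
$$
|\Gamma_0|\equiv h\binom n2-j-\frac{\delta n}{2}\equiv0\pmod3 .
$$
This proves the claim. By Lemma \ref{multi}, $\Gamma_0$ has a triangle
decomposition that avoids all earlier supports. Place a copy of it at every
level.

The resulting set of blocks is separated. If $\delta=0$, the leave consists of
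$\varepsilon$ cycles of length four, where
$\varepsilon\equiv jg\equiv g^2\binom n2\pmod3$. Thus $\varepsilon\leq1$. If
$\delta=1$, the leave has $gn/2+4\varepsilon-3\varepsilon\leq gn/2+2$ edges. In
both cases it is minimal.

It remains to count the supports that contain a pair. A pair outside $M$ with
no bundle in $\B$ lies in exactly $h$ supports. A pair of $M$ lies in $h-1$
supports, or in $h$ if it is a chosen diagonal. A pair with $\mu\geq1$ bundles
in $\B$ lies in $h-\mu$ supports from Steps 2, 4 and 5. By Lemma
\ref{patch}(4) and (5), it lies in $\mu$ or $\mu+1$ further supports, including
those of Step 3. Every pair not in exactly $h$ supports is in $M$ or inside
$U_0\cup W_0$, so the proof is complete. \qed

\begin{Lemma}\label{large}
There is an absolute constant $g_0$ such that, for all $g\geq g_0$ and
$n\geq g+3$, there is a separated partial $3$-GDD of type $g^n$ with a minimal
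leave.
\end{Lemma}

\proof We take $g_0$ so large that the lemmas used below apply to both $g$ and
$n$. Start with the blocks of Lemma \ref{sparse}, and let $\Psi$ be their set
of supports. Since $n-2-g\geq1$, there is a $\lambda\in\{1,\ldots,6\}$ with
$$
\lambda\leq n-2-g,\qquad \lambda\equiv n-2-g\pmod6 .
$$
Then $h+\lambda\equiv n-2\pmod6$. The multigraphs $(n-2)K_n$ and $6K_n$ are
divisible, and hence so is $(h+\lambda)K_n$.

Remove the triangles of $\Psi$ from $(h+\lambda)K_n$. This is possible because
no pair lies in more than $h+1$ of them. The remaining multigraph is divisible.
Its multiplicities are at most $7$, and they equal $\lambda$ outside a graph of
maximum degree at most $300$. By Lemma \ref{multi}, it decomposes into distinct
triangles outside $\Psi$. Thus $\Psi$ is contained in a simple
TS$(n,h+\lambda)$.

The triples of $I_n$ outside this system form a simple TS$(n,6L)$, where
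$$
6L=n-2-h-\lambda\geq\max\{g-h,\ n-50\}.
$$
By Lemma \ref{family}(2), they split into the support sets of $L$ pure
ITD$(3,n)$s. The graph $K_g-R$ is $(g-h)$-regular, so by Lemma \ref{family}(1)
it decomposes into $(g-h)/6\leq L$ triangle classes. Construction \ref{inf1}
now gives a separated decomposition of $(K_g-R)\times K_n$ with no support in
$\Psi$. Adding it to the blocks of Lemma \ref{sparse} yields the required
design. \qed

\section{Conclusion}

Lemma \ref{short} proves the Main Theorem for $n\leq q+1$. Choose $n_0$ so that
Lemma \ref{bounded} applies whenever $g<g_0$ and $n\geq n_0$. For $n\geq n_0$
and $n\geq q+2$, Lemmas \ref{bounded} and \ref{large} give a code with a
minimal leave, and this code is optimal by Lemma \ref{bound}. The Main Theorem
follows.

We close with a consequence that needs no assumption on the size of $n$. An
{\em MDS constant-weight code} has length $n$, weight and distance $w$, and
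$(q-1)\binom nw$ codewords. Etzion \cite{etzion22} defined QMDS$(w,n)$ as the
alphabet size from which on such codes always exist, and asked for upper bounds
on it. For $w=3$, counting pairs of points gives $3g\binom n3\leq g^2\binom n2$,
that is, $q\geq n-1$. By Lemma \ref{short} this condition is also sufficient.
Hence
$$
{\rm QMDS}(3,n)=n-1\qquad\mbox{for all }n\geq4 .
$$
The extreme case $q=n-1$ shows that a GS$(2,3,g+2,g)$, the shortest possible
generalized Steiner triple system with group size $g$, exists for every $g$.

\begin{thebibliography}{99}

\bibitem{aco} L. J. Andr\'en, C. J. Casselgren and L.-D. \"Ohman, Avoiding
arrays of odd order by Latin squares, Combin. Probab. Comput. 22 (2013),
184--212.

\bibitem{bp} S. Blake-Wilson and K. T. Phelps, Constant weight codes and group
divisible designs, Des. Codes Cryptogr. 16 (1999), 11--27.

\bibitem{bsp} R. C. Bose, S. S. Shrikhande and E. T. Parker, Further results on
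the construction of mutually orthogonal Latin squares and the falsity of
Euler's conjecture, Canad. J. Math. 12 (1960), 189--203.

\bibitem{ccz} Y. Chang, Y. M. Chee and J. Zhou, A pair of disjoint $3$-GDDs of
type $g^tu^1$, Des. Codes Cryptogr. 60 (2011), 37--62.

\bibitem{cdll} Y. M. Chee, S. H. Dau, A. C. H. Ling and S. Ling, The sizes of
optimal $q$-ary codes of weight three and distance four: a complete solution,
IEEE Trans. Inform. Theory 54 (2008), 1291--1295.

\bibitem{cgklzz} Y. M. Chee, F. Gao, H. M. Kiah, A. C. H. Ling, H. Zhang and
X. Zhang, Decompositions of edge-colored digraphs: a new technique in the
construction of constant-weight codes and related families, SIAM J. Discrete
Math. 33 (2019), 209--229.

\bibitem{cgzz} Y. M. Chee, G. Ge, H. Zhang and X. Zhang, Hanani triple packings
and optimal $q$-ary codes of constant weight three, Des. Codes Cryptogr. 75
(2015), 387--403.

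\bibitem{cl} Y. M. Chee and S. Ling, Constructions for $q$-ary constant-weight
codes, IEEE Trans. Inform. Theory 53 (2007), 135--146.

\bibitem{dirac} G. A. Dirac, Some theorems on abstract graphs, Proc. London
Math. Soc. (3) 2 (1952), 69--81.

\bibitem{etzion97} T. Etzion, Optimal constant weight codes over $Z_k$ and
generalized designs, Discrete Math. 169 (1997), 55--82.

\bibitem{etzion22} T. Etzion, Non-binary diameter perfect constant-weight
codes, IEEE Trans. Inform. Theory 68 (2022), 891--904.

\bibitem{ge} G. Ge, Generalized Steiner triple systems with group size
$g\equiv1,5\pmod 6$, Australas. J. Combin. 21 (2000), 37--47.

\bibitem{haggkvist} R. H\"aggkvist, A note on Latin squares with restricted
support, Discrete Math. 75 (1989), 253--254.

\bibitem{k2} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{kcol} P. Keevash, Coloured and directed designs, in: Building Bridges
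II, Springer, 2019, 279--315. Numbering as in arXiv:1807.05770.

\bibitem{ls} M. Liu and C. Shangguan, Approximate generalized Steiner systems
and near-optimal constant weight codes, J. Combin. Theory Ser. A 209 (2025),
105955.

\bibitem{ss} N. Sauer and J. Spencer, Edge disjoint placement of graphs,
J. Combin. Theory Ser. B 25 (1978), 295--302.

\bibitem{svanstrom} M. Svanstr\"om, Ternary codes with weight constraints,
Ph.D. thesis, Link\"oping University, 1999.

\bibitem{tz} Y. Tan and J. Zhou, Tilings of ${\cal H}_q(n,w)$ with optimal
$(n,d,w)_q$-codes, arXiv:2512.22754.

\bibitem{wls} X. Wang, S. Li and M. Shi, The existence of generalized Steiner
systems, arXiv:2611.26226.

\bibitem{ylw} J. Yin, Y. Lu and J. Wang, Maximum distance holey packings and
related codes, Sci. China Ser. A 42 (1999), 1262--1269.

\end{thebibliography}

\end{document}
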